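\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Jac{\mathrm{Jac}}
\def\rank{\mathrm{rank}}
\def\ord{\mathrm{ord}}

\title[Quadratic twists of rank at least five]
{An elliptic curve with infinitely many quadratic twists of rank at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the elliptic curve $y^2=x(x+1)(x+16)$, of conductor $15$, has
infinitely many quadratic twists of rank at least $5$ over $\Q$. Infinite sets
of twists of rank at least $4$ were found by Mestre and by Rubin and Silverberg,
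but rank $5$ had been reached only under the Parity Conjecture. The cube of the
same curve is $\Q$-isogenous to the jacobian of a hyperelliptic curve of genus
$3$. This answers a question of Rubin and Silverberg, and shows that
$\gg x^{1/4}$ of the twists by squarefree $D$ with $|D|<x$ have rank at least $3$.
We also prove that every elliptic curve over $\Q$ with three rational points of
order $2$ has infinitely many quadratic twists of rank at least $3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $E$ be an elliptic curve over $\Q$, given as $y^2=f(x)$ with $f$ a monic
cubic. If $D$ is a nonzero element of a field containing $\Q$, we write $E_D$
for the twist $Dy^2=f(x)$. For $D\in\Q^\times$ put $r_E(D)=\rank(E_D(\Q))$.
As in \cite{RS01}, $N_r(E,x)$ is the number of squarefree integers $D$ with
$|D|<x$ and $r_E(D)\ge r$, and $N_r^+(E,x)$ is the number of those that also
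satisfy $r_E(D)\equiv r\pmod 2$. It is not known whether $r_E(D)$ can be
unbounded. A basic question is therefore how large $r$ can be if
$N_r(E,x)\to\infty$.

Gouv\^ea and Mazur \cite{GM} obtained $r=2$ for every $E$ from the Parity
Conjecture. Mestre \cite{Me92} obtained $r=2$ unconditionally when
$j(E)\ne0,1728$, and Stewart and Top \cite{ST} turned constructions of this kind
into lower bounds for $N_r(E,x)$. Rubin and Silverberg \cite{RS01} proved that
$N_3(E,x)\gg x^{1/6}$ for certain families of curves with three rational points
of order $2$. Mestre \cite{Me98} announced $r=4$ for curves with torsion
subgroup $\Z/2\Z\times\Z/8\Z$. In \cite{RS07}, Rubin and Silverberg gave further
families with $r=4$, and examples with $r=5$ conditional on the Parity
Conjecture. To our knowledge the unconditional record has remained at $4$; see
the summaries in \cite{BN} and \cite[\S2.2]{Na}.

Our main result (Theorem \ref{main}) is that $r=5$ occurs. The curve is
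\begin{equation}
\label{A}
A:\ y^2=x(x+1)(x+16).
\end{equation}
We show that \emph{the genus one curve
$$
v^2=(5-w^2)(3w^2+13)
$$
has infinitely many rational points, that for all but finitely many of them the
twist of $A$ by
$$
7(w^2+16)(w^2-7w+16)(w^2+7w+16)
$$
has rank at least $5$, and that infinitely many different twists arise in this
way.} The value $5$ is a natural threshold. The model of Park, Poonen, Voight,
and Wood \cite[\S\S1.1, 3.3]{PPVW} gives the event $r_E(D)\ge r$ probability
$|D|^{-(r-1)/4+o(1)}$, and the sum of these probabilities over $D$ converges
as soon as $r\ge6$.

Problem 6.1 of \cite{RS01} asks for a curve $s^2=g(u)$ over $\Q$ whose jacobian
is $\Q$-isogenous to $E^r\times B$, where either $r\ge4$, or $r=3$ and
$\dim(B)\le1$. Kuwata \cite{Ku} found a curve of genus $3$ whose jacobian is
isogenous to a cube over $\Q(\sqrt{-3})$. In \S\ref{rank3} we solve the problem
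over $\Q$ with $E=A$, $r=3$, and $B=0$. There we also show that $r_E(D)\ge3$ for
infinitely many $D$ whenever $E[2]\subset E(\Q)$. In \S\ref{rank5} we prove the
main theorem. In \S\ref{densities} we deduce that $N_3(A,x)\gg x^{1/4}$, and
that $N_4^+(A,x)\gg x^{1/5}$ under the Parity Conjecture. The exponent in
\cite{RS01} is $1/6$ in both cases.

The framework (\S\ref{construct}) is that of Mestre and of Rubin and Silverberg.
One collects points on several twists over $\Q(t)$, and passes to a
multiquadratic extension over which these twists become isomorphic. The
extension must have genus at most one, and this limits the number of twists that
can be used. What is new is a biquadratic extension of genus one and positive
rank for which all four available twists have points of infinite order, and one
of them has rank $2$. All the identities needed are displayed, and can be checked
by hand.

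\section{Constructing twists of large rank}
\label{construct}

We first recall two standard facts. If $K$ is a finitely generated field of
characteristic zero, $g,k\in K^\times$, and $k$ is not a square, then
decomposing under the Galois group gives
\begin{equation}
\label{split}
\rank(E_g(K(\sqrt k)))=\rank(E_g(K))+\rank(E_{gk}(K)).
\end{equation}
If $g\in\Q[t]$ is squarefree and nonconstant, let $H_g$ be the smooth projective
curve $s^2=g(t)$, of genus $\bigl[\frac{\deg(g)-1}{2}\bigr]$, and put
$$
\rho_E(g)=\rank(E_g(\Q(t))).
$$
Then $\rho_E(g)=\rank(\Hom_\Q(\Jac(H_g),E))$ (see \cite[\S4]{ST} or
\cite[Remark 2.12]{RS01}). Since $\End_\Q(E)=\Z$, this says that $\rho_E(g)$ is
the multiplicity of $E$ in $\Jac(H_g)$ up to $\Q$-isogeny. In particular,
$\rho_E(g)$ is at most the genus of $H_g$.

\begin{lem}
\label{indep}
Suppose $g\in\Q[t]$ is squarefree and nonconstant, and $f(h_i)=gj_i^2$ with
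$h_i,j_i\in\Q(t)^\times$ for $1\le i\le r$. If the functions $h_i'/j_i$ are
linearly independent over $\Q$, then the points $(h_i,j_i)\in E_g(\Q(t))$ are
independent. In particular, such a point has infinite order if $h_i$ is
nonconstant.
\end{lem}

\begin{proof}
The isomorphism $(x,y)\mapsto(x,ys)$ from $E_g$ to $E$ over $\Q(H_g)$ takes
$(h_i,j_i)$ to a morphism $\phi_i:H_g\to E$, and
$\phi_i^*(dx/y)=(h_i'/j_i)\,dt/s$. The pullback of an invariant differential is
additive in the morphism, so $\sum n_i\phi_i=0$ implies $\sum n_ih_i'/j_i=0$.
\end{proof}

The next lemma uses the classical correspondence $f(x)=f(t)$.

\begin{lem}
\label{conic}
Suppose $f(x)=x^3+ax^2+bx+c$, and let $q=-3t^2-2at+a^2-4b$. Then $q$ is prime to
$f(t)$, and $E_{f(t)q}(\Q(t))$ has positive rank.
\end{lem}

\begin{proof}
The polynomial $(f(x)-f(t))/(x-t)=x^2+(t+a)x+t^2+at+b$ has discriminant $q$.
If $e_1,e_2,e_3$ are the roots of $f$, then $q(e_1)=(e_2-e_3)^2\ne0$, which gives
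the first assertion. The roots $x_\pm\in\Q(t,\sqrt q)$ of this polynomial give
conjugate points $P_\pm=(x_\pm,1)$ on $E_{f(t)}$. Conjugation sends $P_+-P_-$ to
its negative, so this point comes from $E_{f(t)q}(\Q(t))$. By the chord formula
its $x$-coordinate is $t+4f(t)/q$. This is nonconstant, so the point has
infinite order.
\end{proof}

The passage from a curve with infinitely many rational points to infinitely many
twists follows \cite{Me98} and \cite{RS07}. We give the argument in the form we
need.

\begin{prop}
\label{special}
Suppose $g,k_1,k_2\in\Q[t]$ are nonconstant, $\deg(g)\ge2$, and $gk_1k_2$ is
squarefree. Let $C$ be the smooth projective curve with function field
$\Q(t,\sqrt{k_1},\sqrt{k_2})$, and let
$$
r=\rho_E(g)+\rho_E(gk_1)+\rho_E(gk_2)+\rho_E(gk_1k_2).
$$
\begin{enumerate}
\item[(i)] The rank of $E_g(\Q(C))$ is $r$.
\item[(ii)] For all but finitely many $P\in C(\Q)$ we have $r_E(g(t(P)))\ge r$.
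\item[(iii)] If $C(\Q)$ is infinite, then $r_E(D)\ge r$ for infinitely many
squarefree integers $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (i) follows from applying \eqref{split} to each of the two quadratic
steps.

Since $k_1k_2$ is squarefree, $C$ is geometrically irreducible. The map $t$ has
degree $4$ on $C$ and is unramified above the roots of $g$, so $g$ has
$4\deg(g)\ge8$ simple zeros on $C$. At these points $E_g$ has bad reduction, so
$E_g$ is not a constant curve over $\overline\Q(C)$. For such a curve, Silverman's
specialization theorem \cite[Theorem C]{Si83} says that specialization of
$E_g(\Q(C))$ at $P$ is injective for all but finitely many $P\in C(\Q)$. This
gives (ii).

Fix a squarefree integer $D$. Each $P\in C(\Q)$ with
$g(t(P))\in D(\Q^\times)^2$ lifts to a rational point on the double cover
$Dz^2=g$ of $C$. This cover has at least $8$ branch points, so its genus is at
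least $3$, and it has finitely many rational points by Faltings' theorem
\cite{Fa}. Thus each $D$ arises from only finitely many $P$, and (iii) follows
from (ii).
\end{proof}

\section{Rank 3}
\label{rank3}

Write $F(x)=x(x+1)(x+16)$, so that the curve $A$ of \eqref{A} is $y^2=F(x)$.
The substitution $x=4X$, $y=8Y+4X$ gives the model $Y^2+XY=X^3+4X^2+X$, which has
discriminant $15^2$. The conductor of $A$ is $15$. We fix the polynomials
\begin{equation}
\label{polys}
n=t^2-7t+16,\qquad p=tn,\qquad q=(3-t)(3t-5),\qquad k=7t-16.
\end{equation}
Their use is explained in Remark \ref{origin}. Note that $pqk$ is squarefree.

\begin{lem}
\label{three}
We have $\rho_A(p)=1$ and $\rho_A(pq)=2$.
\end{lem}

\begin{proof}
Let $h_1=(t-4)^2/t$. Then $h_1+1=n/t$ and $h_1+16=(t+4)^2/t$, so
$$
F(h_1)=p\Bigl(\frac{t^2-16}{t^2}\Bigr)^2.
$$
Hence $\rho_A(p)\ge1$ by Lemma \ref{indep}.

Let $h_2=t(3t-5)/(3-t)$. Then
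\begin{equation}
\label{h2}
h_2+1=\frac{3(t-1)^2}{3-t},\qquad h_2+16=\frac{3n}{3-t},\qquad
h_2+25=\frac{3(t-5)^2}{3-t}.
\end{equation}
The first two identities give
$$
F(h_2)=pq\,j_2^2,\qquad j_2=\frac{3(t-1)}{(3-t)^2},
$$
and the last two give
\begin{equation}
\label{second}
h_2(h_2+16)(h_2+25)=pq\Bigl(\frac{3(t-5)}{(3-t)^2}\Bigr)^2.
\end{equation}
The curve $y^2=x(x+16)(x+25)$ is $2$-isogenous to $A$. Explicitly, let
$\psi(x)=x(x+16)/(4(x+25))$. Then
$$
\psi+1=\frac{(x+10)^2}{4(x+25)},\qquad \psi+16=\frac{(x+40)^2}{4(x+25)},\qquad
\psi'=\frac{(x+10)(x+40)}{4(x+25)^2},
$$
and so $F(\psi(x))=x(x+16)(x+25)(\psi'(x)/2)^2$. Put $h_3=\psi(h_2)$. By
\eqref{second},
$$
F(h_3)=pq\,j_3^2,\qquad j_3=\frac{3(t-5)\,\psi'(h_2)}{2(3-t)^2}.
$$
Since $h_2'=-3(t-1)(t-5)/(3-t)^2$ and $h_3'=\psi'(h_2)h_2'$, we find that
$$
h_2'/j_2=-(t-5),\qquad h_3'/j_3=-2(t-1).
$$
These are linearly independent, so $\rho_A(pq)\ge2$ by Lemma \ref{indep}.
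Equality holds in both cases because $H_p$ has genus $1$ and $H_{pq}$ has
genus $2$.
\end{proof}

\begin{thm}
\label{genus3}
Let
$$
g_3(u)=(u^2+3)(3u^2+5)(u^2+u+4)(u^2-u+4).
$$
Then $A_{g_3(u)}$ has rank $3$ over $\Q(u)$, and the jacobian of the genus $3$
curve $s^2=g_3(u)$ is isogenous over $\Q$ to $A^3$.
\end{thm}

\begin{proof}
Let $u=\sqrt q/(3-t)$, so that $u^2=(3t-5)/(3-t)$. Then $t=(3u^2+5)/(u^2+3)$ and
$\Q(t,\sqrt q)=\Q(u)$. Substituting gives
$$
n=\frac{4(u^4+7u^2+16)}{(u^2+3)^2},\qquad p=\frac{4g_3(u)}{(u^2+3)^4}.
$$
By \eqref{split} and Lemma \ref{three}, the rank of $A_{g_3(u)}(\Q(u))$ is
$1+2=3$. So $A^3$ is an isogeny factor of the jacobian, which has dimension $3$.
\end{proof}

\begin{rem}
\label{shimura}
We do not claim that the curve $s^2=g_3(u)$ is itself new. It appears to be an
Atkin--Lehner quotient of the Shimura curve $X_0^{15}(4)$, for which Guo and Yang
\cite{GY} computed equations. This would explain the factor $A^3$, since the
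newform of level $15$ occurs three times in level $60$. The multiplicity of
oldforms was a guide in our search, but no proof below uses this
interpretation.
\end{rem}

The rank $3$ theorems of \cite{RS01} concern curves $y^2=x(x-1)(x-\lambda)$ with
$\lambda$ in certain thin sets. If one asks only for infinitely many twists, no
condition on $\lambda$ is needed.

\begin{thm}
\label{full2}
If $E[2]\subset E(\Q)$, then $r_E(D)\ge3$ for infinitely many squarefree
integers $D$.
\end{thm}

\begin{proof}
Replacing $E$ by a quadratic twist, we may take $f(x)=x(x-1)(x-\lambda)$ with
$\lambda\in\Q-\{0,1\}$. If $\lambda\in\{-1,2,\frac12\}$, then $E$ is a quadratic
twist of $y^2=x^3-x$, and the result is contained in Theorems 4.5 and 5.1 of
\cite{RS01}. Exclude these values, and put
$$
\mu=\lambda^2-\lambda+1,\qquad \nu=\lambda^2-3\lambda+1.
$$
The numerator of $\mu$ is odd, is not divisible by $9$, and is greater than $3$.
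So there is a prime $\ell\ge5$ with $e=\ord_\ell(\mu)>0$. Both $\lambda$ and
$\nu=\mu-2\lambda$ are $\ell$-adic units.

Let
\begin{align*}
k_1&=-3t^2+2(\lambda+1)t+(\lambda-1)^2,\\
k_2&=t^2k_1(\lambda/t)=(\lambda-1)^2t^2+2\lambda(\lambda+1)t-3\lambda^2.
\end{align*}
At $t=0,1,\lambda$ the values of $k_1$ are $(\lambda-1)^2,\lambda^2,1$, and those
of $k_2$ are $-3\lambda^2,1,\lambda^4$. As a polynomial in $t$, $k_2-\xi k_1$ has
discriminant
\begin{equation}
\label{disc}
4(4\mu\xi^2+\nu^2\xi+4\mu\lambda^2).
\end{equation}
In particular $k_1$ and $k_2$ are squarefree. If they had a common root, then
\eqref{disc} would have a double root in $\xi$. This is impossible, because
$\nu^4-64\mu^2\lambda^2$ is an $\ell$-adic unit. Thus $fk_1k_2$ is squarefree.

The point $(t,1)$ shows that $\rho_E(f)\ge1$, and Lemma \ref{conic} shows that
$\rho_E(fk_1)\ge1$. Since $f(\lambda/t)=\lambda^2f(t)/t^4$, substituting
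$\lambda/t$ for $t$ gives $\rho_E(fk_2)\ge1$. By Proposition \ref{special}, it is
enough to prove that the curve $C$ with function field
$\Q(t,\sqrt{k_1},\sqrt{k_2})$ has infinitely many rational points.

This curve has genus one, and has a rational point above $t=\lambda$. The
function $\xi=k_2/k_1$ is a square in $\Q(C)$. So is the corresponding value of
\eqref{disc}, since for this $\xi$ the quadratic has the root $t$. Therefore
$X=4\mu\xi$ is the first coordinate of a nonconstant map from $C$ to the elliptic
curve
$$
C':\ Y^2=X(X^2+\nu^2X+\beta),\qquad \beta=16\mu^2\lambda^2.
$$
Hence $C$ and $C'$ are isogenous over $\Q$. The point above $t=\lambda$ maps to
a point $P=(X_0,Y_0)$ with
$$
X_0=4\mu\lambda^4,\qquad \ord_\ell(Y_0^2)=2e,\qquad
X_0^2-\beta=16\mu^2\lambda^2(\lambda^6-1)\ne0.
$$
Since $\lambda^3+1=(\lambda+1)\mu$, we have $\ord_\ell(X_0^2-\beta)\ge3e$. The
$X$-coordinate of $2P+(0,0)$ is $4\beta Y_0^2/(X_0^2-\beta)^2$, whose valuation
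is at most $-2e<0$. The equation of $C'$ is $\ell$-integral and $\ell$ is odd, so
rational torsion points have $\ell$-integral coordinates
\cite[Theorem VII.3.4]{AEC}. Thus $P$ has infinite order.
\end{proof}

\section{Rank 5}
\label{rank5}

We return to the curve $A$ and the polynomials \eqref{polys}. Lemma \ref{three}
gave three independent points, and we now find two more.

\begin{lem}
\label{two}
We have $\rho_A(pk)=1$ and $\rho_A(pqk)=1$.
\end{lem}

\begin{proof}
Let $h_4=(3t-16)^2/(tk)$. Then
$$
h_4+1=\frac{16n}{tk},\qquad h_4+16=\frac{(11t-16)^2}{tk},
$$
so
$$
F(h_4)=pk\Bigl(\frac{4(3t-16)(11t-16)}{t^2k^2}\Bigr)^2.
$$
By Lemma \ref{indep}, and since $H_{pk}$ has genus $1$, we get $\rho_A(pk)=1$.

Let $h_5=k(3t-5)/(t(3-t))$. Its numerator is $21t^2-83t+80$, and
\begin{equation}
\label{h5}
h_5+1=\frac{20(t-2)^2}{t(3-t)},\qquad h_5+16=\frac{5n}{t(3-t)},\qquad
9h_5+169=\frac{20(t-6)^2}{t(3-t)}.
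\end{equation}
The first two identities give
$$
F(h_5)=pqk\Bigl(\frac{10(t-2)}{t^2(3-t)^2}\Bigr)^2,
$$
so $\rho_A(pqk)\ge1$. In the same way, the last two give a nonconstant map from
the genus $2$ curve $H_{pqk}$ to $y^2=x(x+16)(9x+169)$. The latter curve has
multiplicative reduction at $13$, so it is not isogenous to $A$. Hence
$\rho_A(pqk)=1$.
\end{proof}

\begin{thm}
\label{main}
Let $A$ be the elliptic curve $y^2=x(x+1)(x+16)$, let $C$ be the smooth
projective model of
$$
v^2=(5-w^2)(3w^2+13),
$$
and let
$$
d(w)=7(w^2+16)(w^2-7w+16)(w^2+7w+16).
$$
\begin{enumerate}
\item[(i)] The twist $A_{d(w)}$ has rank $5$ over $\Q(C)$.
\item[(ii)] The set $C(\Q)$ is infinite, and $r_A(d(w))\ge5$ for all but finitely
many $(w,v)\in C(\Q)$.
\item[(iii)] There are infinitely many squarefree integers $D$ such that
$A_D(\Q)$ has rank at least $5$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $w=\sqrt k$ and $v=7\sqrt q$. Then $t=(w^2+16)/7$, and
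$$
3-t=\frac{5-w^2}{7},\qquad 3t-5=\frac{3w^2+13}{7},\qquad
n=\frac{(w^2+16)^2-49w^2}{49}.
$$
Therefore $\Q(t,\sqrt k,\sqrt q)=\Q(C)$ and $p=d(w)/7^4$. We apply Proposition
\ref{special} with $g=p$, $k_1=k$, and $k_2=q$. By Lemmas \ref{three} and
\ref{two},
$$
r=\rho_A(p)+\rho_A(pk)+\rho_A(pq)+\rho_A(pqk)=1+1+2+1=5.
$$
All three assertions will follow once we know that $C(\Q)$ is infinite.

The curve $C$ has genus one and contains the point $(w,v)=(1,8)$. The formula
$(X,Y)=(-3w^2,3wv)$ defines a nonconstant map from $C$ to the elliptic curve
$$
C':\ Y^2=X(X+15)(X-13),
$$
so $C$ and $C'$ are isogenous over $\Q$. The image of $(1,8)$ is $P=(-3,24)$.
The tangent line at $P$ has slope $-15/4$, so $2P$ has $X$-coordinate $289/16$.
This is not an integer, so $P$ has infinite order by the Nagell--Lutz theorem.
Hence $C'(\Q)$ and $C(\Q)$ are infinite.
\end{proof}

\begin{rem}
Five independent points of $A_{d(w)}(\Q(C))$ have as $x$-coordinates the functions
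$h_1,\dots,h_5$ of Lemmas \ref{three} and \ref{two}, evaluated at
$t=(w^2+16)/7$. Rank is an isogeny invariant, so Theorem \ref{main} holds for
every elliptic curve of conductor $15$, including the modular curves $X_0(15)$
and $X_1(15)$.
\end{rem}

\begin{rem}
\label{origin}
The curve $y^2=p(x)$ is $2$-isogenous to $A$, and has $j$-invariant $-1/15$. For
this curve, $q=-3t^2+14t-15$ is the polynomial of Lemma \ref{conic}. The
polynomial $k$ is the denominator of the transformation $16t/(7t-16)$, which
fixes $0$ and exchanges the roots of $n$. The point $h_4$ is the one attached to
this transformation in \cite[Proposition 2.9]{RS01}; compare
\cite[Proposition 4]{HLP}. So each of the twists by $p$, $pk$, and $pq$ has one
point for a general reason. What is special to this curve is that the twist by
$pq$ has a second point, that the twist by $pqk$ has a point at all, and that $C$
has infinitely many rational points.
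\end{rem}

A quadratic subfield of $\Q(C)$ gives a second solution to Problem 6.1 of
\cite{RS01}, this time with $\dim(B)=1$. Unlike $g_3$, the polynomial below has
real roots, which we will need in \S\ref{densities}.

\begin{cor}
\label{genus4}
Let $g_4(w)=(5-w^2)(3w^2+13)\,d(w)$, a squarefree polynomial of degree $10$.
Then $A_{g_4(w)}$ has rank $3$ over $\Q(w)$.
\end{cor}

\begin{proof}
We have $\Q(w)=\Q(t,\sqrt k)$ and $pq=g_4(w)/7^6$. By \eqref{split}, the rank is
$\rho_A(pq)+\rho_A(pqk)=3$.
\end{proof}

\section{Densities}
\label{densities}

Let $W(E)\in\{\pm1\}$ be the root number of an elliptic curve $E$ over $\Q$. The
Parity Conjecture for $E$ is the statement $W(E)=(-1)^{\rank(E(\Q))}$. We use the
following result, which rests on the squarefree sieve of Stewart and Top
\cite{ST}.

\begin{thm}[\cite{RS01}, Theorem 5.1(ii) and Corollary 5.2]
\label{count}
Let $g\in\Q[u]$ be squarefree and nonconstant, with no irreducible factor of
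degree greater than $6$. Put $r=\rank(E_g(\Q(u)))$ and
$m=\bigl[\frac{\deg(g)+1}{2}\bigr]$. Then $N_r(E,x)\gg x^{1/m}$ for large $x$.
If moreover $g$ has a real root and every twist of $E$ satisfies the Parity
Conjecture, then $N_{r+1}^+(E,x)\gg x^{1/m}$ for large $x$.
\end{thm}

\begin{thm}
\label{dens}
For all sufficiently large $x$,
$$
N_3(A,x)\gg x^{1/4}.
$$
If every twist of $A$ satisfies the Parity Conjecture, then also
$$
N_4^+(A,x)\gg x^{1/5}.
$$
\end{thm}

\begin{proof}
The polynomials $g_3$ and $g_4$ of Theorem \ref{genus3} and Corollary
\ref{genus4} are products of quadratics. They have degrees $8$ and $10$, and
$g_4(\sqrt5)=0$. Now apply Theorem \ref{count} to each of them.
\end{proof}

One might hope that the Parity Conjecture would raise the rank in Theorem
\ref{main} to $6$. The next result shows that it does not, since every value
$d(w)$ with $(w,v)\in C(\Q)$ is a square times a value of $g_3$.

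\begin{prop}
\label{sign}
For every $u\in\Q$ we have $W(A_{g_3(u)})=-1$.
\end{prop}

\begin{proof}
Write $u=a/b$ in lowest terms. Up to a square, $g_3(u)$ is the positive integer
$$
D=(a^2+3b^2)(3a^2+5b^2)(a^4+7a^2b^2+16b^4),
$$
and four times the last factor is $(2a^2+7b^2)^2+15b^4$. Considering the cases
$3\mid a$, $3\mid b$, and $3\nmid ab$ shows that $\ord_3(D)=1$. If $5\mid a$ or
$a^2\equiv-b^2\pmod5$, then $\ord_5(D)=1$, and otherwise $D\equiv3\pmod5$. Thus
$K=\Q(\sqrt D)$ is real, is ramified at $3$, and has just one prime above $5$.

The curve $A$ has nonsplit multiplicative reduction at $3$, split multiplicative
reduction at $5$, and good reduction elsewhere. The root number of a semistable
curve over a number field is $(-1)^N$, where $N$ counts the archimedean places
and the places of split multiplicative reduction. Here $N=2$ over $\Q$ and $N=3$
over $K$. Hence $W(A)=1$ and $W(A)W(A_D)=-1$.
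\end{proof}

\section{Remarks and questions}

\begin{rem}
Theorem \ref{main} concerns one isogeny class and its twists. It gives no rate of
growth for $N_5(A,x)$. Because $C$ has genus one, the number of its rational
points of height at most $x$ grows only like a power of $\log x$. The model of
\cite{PPVW} likewise suggests that $N_5(E,x)$ is at most $x^{o(1)}$.
\end{rem}

\begin{prob}
\label{six}
Is there an elliptic curve over $\Q$ with infinitely many quadratic twists of
rank at least $6$?
\end{prob}

A positive answer would be an exception to the model of \cite{PPVW}, whose authors
allow that special families may behave differently. Under the Parity Conjecture,
it would be enough to find a family like that of Theorem \ref{main} with root
number $+1$ for infinitely many of its members.

\begin{prob}
Does every elliptic curve over $\Q$ have infinitely many quadratic twists of rank
at least $3$?
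\end{prob}

Theorem \ref{full2} settles this when $E[2]\subset E(\Q)$. Its proof uses one
rational point of order $2$ to produce $k_2$ from $k_1$, and the other two to
produce rational points on the base curve. We do not know how to dispense with
either.

\end{document}
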